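\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\def\M{\mathfrak{m}}
\def\K{\Bbbk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\newcommand{\cp}[2]{#1_{\langle #2\rangle}}

\begin{document}
\title{Betti splitting via Koszul cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I=J+K$ be the decomposition of a monomial ideal given by a partition of
its minimal generators. Bolognini proved, by means of the linearity defect,
that this is a Betti splitting whenever $J$ and $K$ are componentwise linear.
We deduce his theorem in a few lines from the definition of componentwise
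linearity, using only the Koszul complex and the long exact sequence of
$\Tor$. The same argument characterizes the Betti splittings of a
componentwise linear ideal.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a direct proof of a theorem of Bolognini
\cite{bolo} on the Betti numbers of a sum of two monomial ideals.

Let $I$ be a monomial ideal of $R=\K[x_1,\dots,x_n]$, where $\K$ is any field.
Divide its minimal monomial generators into two sets, and let $J$ and $K$ be
the ideals they generate. One calls $I=J+K$ a \emph{Betti splitting} when
\begin{equation}\label{split}
\beta_{i,j}(I)=\beta_{i,j}(J)+\beta_{i,j}(K)+\beta_{i-1,j}(J\cap K)
\quad\text{for all } i,j.
\end{equation}

Decompositions of this kind go back to Eliahou and Kervaire \cite{ek}.
Francisco, H\`a and Van Tuyl showed that \eqref{split} amounts to the
vanishing of the maps induced on $\Tor(-,\K)$ by the inclusions of $J\cap K$
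in $J$ and in $K$, and that it holds when $J$ and $K$ have linear resolutions
\cite[Proposition 2.1, Corollary 2.4]{fhv}. Bolognini
\cite[Theorem 3.3]{bolo} extended the latter result to componentwise linear
$J$ and $K$.

His proof observes that $J\cap K\subseteq\M J\cap\M K$, where
$\M=(x_1,\dots,x_n)$, and then passes to the linearity defect of Herzog and
Iyengar \cite{hi}. It needs two results of that theory. The first is R\"omer's
theorem that componentwise linear ideals have linearity defect zero
\cite[Theorem 3.2.8]{romer}. The second is a lemma of Nguyen on the maps
induced on $\Tor_i(-,R/\M^s)$ \cite[Lemma 2.8(ii)]{nguyen}. The required
vanishing is also recorded by Nguyen and Vu \cite[Lemma 2.5]{nv2}, again for
modules of linearity defect zero and by reference to \cite{nguyen}.

In Section 3 we prove the theorem without the linearity defect, and so without
either of these results (Theorem \ref{main}). The point is that a Koszul cycle
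of $J\cap K$ with coefficients of degree $d$ already lies in the Koszul
complex of the $(d-1)$-st component of $J$. The hypothesis on $J$ says that
this complex has no homology in that degree.

We keep, and reprove, the reduction to maps of $\Tor$ from \cite{fhv} and the
inclusion $J\cap K\subseteq \M J\cap\M K$ from \cite{bolo}. What we change is
the proof that the maps vanish. The tool is classical: computing Betti numbers
from single strands of the Koszul complex is the method of Green \cite{green}.
Herzog and Hibi \cite{hh} expressed the Betti numbers of a componentwise
linear ideal through those of its components, and Herzog, Reiner and Welker
\cite{hrw} used Koszul homology to show that such ideals are Golod. A related
comparison with the preceding component is used by Hibi and Seyed Fakhari to
obtain one particular splitting \cite[proof of Theorem 1.2]{hs}.

After the proof we turn to the converse, which is the subject of a question in
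\cite[Section 3]{bolo}. The vanishing used in our argument is also necessary
when $I$ is componentwise linear (Proposition \ref{converse}), whereas
componentwise linearity of $J$ and $K$ is not (Example \ref{example}). Neither
fact is needed for Theorem \ref{main}.

\section{Preliminaries}

The ring $R$ has the standard grading. For a homogeneous ideal $L$ we write
$L_d$ for its part of degree $d$ and $\cp{L}{d}$ for the ideal generated by
$L_d$; both are zero for $d<0$. We put
$\beta_{i,j}(L)=\dim_\K\Tor_i(L,\K)_j$, with $\Tor$ taken over $R$. If $L$ is
monomial, $G(L)$ is its set of minimal monomial generators.

\begin{definition}[Herzog and Hibi, \cite{hh}]\label{cl}
The ideal $L$ is \emph{componentwise linear} if each $\cp{L}{d}$ has a linear
resolution, that is, if
$$\Tor_i(\cp{L}{d},\K)_{i+e}=0\quad\text{for all $i$ and all } e\neq d.$$
\end{definition}

We recall how $\Tor$ is computed from the Koszul resolution of $\K$ (see e.g.\
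\cite[Appendix A.3]{book}). Let $\Lambda^i$ be the $i$-th exterior power of a
$\K$-vector space with basis $e_1,\dots,e_n$. The \emph{Koszul complex} of $L$
is $C(L)=\Lambda^\bullet\otimes_\K L$, with differential
$$\partial(e_{s_1}\wedge\dots\wedge e_{s_i}\otimes f)=\sum_{r=1}^i(-1)^{r-1}
e_{s_1}\wedge\dots\wedge\widehat{e_{s_r}}\wedge\dots\wedge e_{s_i}
\otimes x_{s_r}f.$$
Then $\Tor_i(L,\K)_{i+d}$ is the homology in the middle of
\begin{equation}\label{strand}
\Lambda^{i+1}\otimes L_{d-1}\xrightarrow{\ \partial\ }
\Lambda^{i}\otimes L_{d}\xrightarrow{\ \partial\ }
\Lambda^{i-1}\otimes L_{d+1}.
\end{equation}
For $L\subseteq L'$, the natural map on $\Tor$ is induced by
$C(L)\subseteq C(L')$. All these complexes are subcomplexes of $C(R)$, so a
cycle of one of them is a cycle of any other that contains it.

\section{Results}

\begin{theorem}[Bolognini, {\cite[Theorem 3.3]{bolo}}]\label{main}
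Let $J$ and $K$ be componentwise linear monomial ideals, let $I=J+K$, and
suppose that $G(I)=G(J)\sqcup G(K)$. Then $I=J+K$ is a Betti splitting.
\end{theorem}

\begin{proof}
Let $u\in J\cap K$ be a monomial of degree $d$. It is divisible by an element
of $G(K)$, and no element of $G(I)$ divides another, so $u\notin G(J)$. Hence
$u$ is a variable times a monomial of $J$ of degree $d-1$. This shows that
\begin{equation}\label{incl}
(J\cap K)_d\subseteq \cp{J}{d-1}.
\end{equation}

Represent a class of $\Tor_i(J\cap K,\K)_{i+d}$ by a cycle
$z\in\Lambda^i\otimes(J\cap K)_d$. By \eqref{incl}, $z$ is a cycle of
$C(\cp{J}{d-1})$. By Definition \ref{cl},
$\Tor_i(\cp{J}{d-1},\K)_{i+d}=0$. So $z$ is a boundary in $C(\cp{J}{d-1})$,
and therefore in $C(J)$. By symmetry it is a boundary in $C(K)$. Thus all the
natural maps
$$\phi_{i,j}\colon\Tor_i(J\cap K,\K)_j\longrightarrow
\Tor_i(J,\K)_j\oplus\Tor_i(K,\K)_j$$
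are zero. The long exact sequence of $0\to J\cap K\to J\oplus K\to I\to0$
gives
\begin{equation}\label{count}
\beta_{i,j}(I)=\dim_\K\coker\phi_{i,j}+\dim_\K\ker\phi_{i-1,j},
\end{equation}
and for zero maps this is \eqref{split}.
\end{proof}

\begin{remark}
The long exact sequence is multigraded, so \eqref{split} holds for multigraded
Betti numbers as well. The proof also gives \eqref{split} for homogeneous
componentwise linear ideals $J$ and $K$ whose minimal numbers of generators
add up to that of $I=J+K$. Indeed, the surjection
$J/\M J\oplus K/\M K\to I/\M I$ is then bijective. It kills the class of
$(f,-f)$ for every $f\in J\cap K$, so $J\cap K\subseteq\M J\cap\M K$. Since
$(\M J)_d=R_1J_{d-1}$, we obtain \eqref{incl}, and the rest is unchanged.
\end{remark}

The proof uses only part of Definition \ref{cl}, namely the following
condition for $L=J$ and $L=K$:
\begin{equation}\label{star}\tag{$*$}
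\Tor_i(\cp{L}{d-1},\K)_{i+d}=0\quad\text{for all } i,d.
\end{equation}
When $I$ is componentwise linear, no weaker condition suffices.

\begin{proposition}\label{converse}
Let $I$ be a componentwise linear monomial ideal, and let $J$ and $K$ be
monomial ideals with $G(I)=G(J)\sqcup G(K)$. Then $I=J+K$ is a Betti splitting
if and only if $J$ and $K$ satisfy \eqref{star}.
\end{proposition}

\begin{proof}
Sufficiency is the proof of Theorem \ref{main}. Conversely, assume
\eqref{split}. Comparing it with \eqref{count}, which holds for any $J$ and
$K$, we see that every $\phi_{i,j}$ is zero. By the long exact sequence, each
map $\Tor_i(J,\K)\to\Tor_i(I,\K)$ is injective.

Let $z\in\Lambda^i\otimes(\cp{J}{d-1})_d$ be a cycle. Since
$\cp{J}{d-1}\subseteq\cp{I}{d-1}$ and $I$ satisfies \eqref{star}, $z$ is a
boundary in $C(I)$. By injectivity it is a boundary in $C(J)$, say
$z=\partial w$ with $w\in\Lambda^{i+1}\otimes J_{d-1}$. Such a $w$ lies in
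$C(\cp{J}{d-1})$. Hence $J$ satisfies \eqref{star}, and by symmetry so does
$K$.
\end{proof}

Suppose that $L$ is generated in a single degree $e$. For $d\le e$ we have
$\cp{L}{d-1}=0$, and for $d>e$ the complex \eqref{strand} is the same for $L$
and for $\cp{L}{d-1}$. So \eqref{star} holds exactly when $L$ has a linear
resolution, and Proposition \ref{converse} extends the equivalence in
\cite[Proposition 3.1]{bolo}.

In general, \eqref{star} cannot be replaced by componentwise linearity in
Proposition \ref{converse}. The next example shows this, so the question in
\cite[Section 3]{bolo} has a negative answer. For the general behaviour of the
linearity defect under Betti splittings, see \cite[Section 4]{nv1}.

\begin{ex}\label{example}
In $\K[x,y,s,t]$ let
$$J=(x^2s,\ y^2t,\ x^2y^2),\qquad K=(xst,\ yst),\qquad I=J+K.$$
None of the five monomials divides another, so $G(I)=G(J)\sqcup G(K)$. In the
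order $x^2s$, $xst$, $yst$, $y^2t$, $x^2y^2$, the successive colon ideals are
$(x)$, $(x)$, $(s)$ and $(s,t)$. An ideal with linear quotients with respect
to a minimal system of generators is componentwise linear
\cite[Theorem 8.2.15]{book}, so $I$ is componentwise linear. The ideal $J$ is
not, because $\cp{J}{3}=(x^2s,y^2t)$ has a minimal first syzygy in degree $6$.

We check that $I=J+K$ is nevertheless a Betti splitting. The ideal
$J\cap K=st(x^2,y^2)$ lies in $\M J\cap\M K$, so $\phi_{0,j}=0$ for all $j$.
Its only nonzero Betti number with $i\geq1$ is $\beta_{1,6}$. The ideal
$K=st(x,y)$ has a single minimal syzygy, of degree $4$. Let $g_1,g_2,g_3$ be
basis elements corresponding to $x^2s$, $y^2t$, $x^2y^2$. The syzygies of $J$
are generated by the pairwise relations
$$\sigma=y^2g_1-sg_3,\qquad \tau=x^2g_2-tg_3,\qquad
y^2tg_1-x^2sg_2=t\sigma-s\tau,$$
hence by $\sigma$ and $\tau$, which have degree $5$. So the target of
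$\phi_{1,6}$ is zero. All the maps $\phi_{i,j}$ vanish, and \eqref{count}
gives \eqref{split}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{bolo} D. Bolognini, \emph{Betti splitting via componentwise linear
ideals}, J. Algebra \textbf{455} (2016), 1--13. Numbering as in
arXiv:1410.6511.

\bibitem{ek} S. Eliahou and M. Kervaire, \emph{Minimal resolutions of some
monomial ideals}, J. Algebra \textbf{129} (1990), 1--25.

\bibitem{fhv} C. A. Francisco, H. T. H\`a and A. Van Tuyl, \emph{Splittings of
monomial ideals}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3271--3282.

\bibitem{green} M. Green, \emph{Koszul cohomology and the geometry of
projective varieties}, J. Differential Geom. \textbf{19} (1984), 125--171.

\bibitem{hh} J. Herzog and T. Hibi, \emph{Componentwise linear ideals}, Nagoya
Math. J. \textbf{153} (1999), 141--153.

\bibitem{book} J. Herzog and T. Hibi, \emph{Monomial Ideals}, Graduate Texts
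in Mathematics 260, Springer, 2011.

\bibitem{hi} J. Herzog and S. Iyengar, \emph{Koszul modules}, J. Pure Appl.
Algebra \textbf{201} (2005), 154--188.

\bibitem{hrw} J. Herzog, V. Reiner and V. Welker, \emph{Componentwise linear
ideals and Golod rings}, Michigan Math. J. \textbf{46} (1999), 211--223.

\bibitem{hs} T. Hibi and S. A. Seyed Fakhari, \emph{Componentwise linear
monomial ideals}, arXiv:2608.24695.

\bibitem{nguyen} H. D. Nguyen, \emph{Notes on the linearity defect and
applications}, Illinois J. Math. \textbf{59} (2015), 637--662.

\bibitem{nv1} H. D. Nguyen and T. Vu, \emph{Linearity defect of edge ideals
and Fr\"oberg's theorem}, arXiv:1506.05769.

\bibitem{nv2} H. D. Nguyen and T. Vu, \emph{Homological invariants of powers
of fiber products}, arXiv:1803.04016.

\bibitem{romer} T. R\"omer, \emph{On minimal graded free resolutions}, Ph.D.
thesis, Universit\"at Essen, 2001.

\end{thebibliography}
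\end{document}
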